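\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\sprod}[1]{\prod_{\substack{#1}}}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

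\title{An optimal uniform bound for Pratt trees with missing primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be a set of primes which contains, along with each element $p$, all prime factors of $p-1$, and let $K=\prod_{p\in\PP}(1-1/p)$. We show that the counting function of $\PP$ is $O(x^{1-cK}/\log x)$, where both $c>0$ and the implied constant are absolute. Among bounds with an absolute implied constant this is best possible for every $\PP$, apart from the value of $c$. In particular, the saving in the exponent in a theorem of Ford is $\gg p_0^{-1.56}$, where $p_0$ is the least prime not in $\PP$. The proof combines an entropy argument with an incidence bound in prime fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be a set of primes with the property
\be\label{closed}
p\in\PP,\ q\mid p-1 \ \implies\ q\in\PP .
\ee
The letters $p,q,r,\ell$ are reserved for primes. Let $T$ be the set of positive integers all of whose prime factors lie in $\PP$, and let $P(x)$ and $T(x)$ be the counting functions of $\PP$ and $T$. The basic examples come from Pratt trees. The Pratt tree of $p$ has root $p$, with the trees of the primes $q\mid p-1$ attached below it. The set $\PP_r$ of primes whose tree has no node $r$ is the largest set that satisfies \eqref{closed} and omits $r$.

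Ford \cite[Theorem 1]{Ford} proved that if $p_0$ is the least prime not in $\PP$, then $P(x)\le Cx^{1-\del}$, where $C$ and $\del>0$ depend on $p_0$. The exponent comes from a continuity argument, and neither constant is estimated. We determine the best exponent that is compatible with an absolute constant $C$. It is governed by
\[
K=K(\PP)=\prod_{p\in\PP}\Big(1-\frac1p\Big),
\]
which is positive unless $\PP$ is the set of all primes \cite[Proposition 1]{Ford}.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that, for every set $\PP$ satisfying \eqref{closed} and every $x\ge2$,
\[
P(x)\ll \frac{x^{1-cK}}{\log x},\qquad T(x)\ll x^{1-cK}.
\]
The implied constants are absolute.
\end{thm}

Apart from the value of $c$, Theorem \ref{main} is best possible for each individual set $\PP$. Indeed, suppose that $0<\del\le1$ and $P(x)\le Cx^{1-\del}/\log x$ for all $x\ge2$. Then the elements of $\PP$ exceeding $\er^{1/\del}$ have reciprocal sum $O(C)$, and Mertens' estimate gives $\del\ll_C K$. Likewise, if $T(x)\le Cx^{1-\del}$ for all $x\ge1$, then $1/K=\sum_{n\in T}1/n\le C/\del$.

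The dependence on $p_0$ is thus reduced to the size of $K$, and it turns out to be polynomial.

\begin{thm}\label{pzero}
Let $\alpha=1.56$. There is a constant $c'>0$ such that, for every set $\PP$ satisfying \eqref{closed} with least omitted prime $p_0$, the bounds of Theorem \ref{main} hold with $c'p_0^{-\alpha}$ in place of $cK$. On the Elliott--Halberstam conjecture the same is true for every fixed $\alpha>1$. It is false for every $\alpha<1$.
\end{thm}

The closest earlier result with uniformity in $p_0$ is due to Erd\H os, Granville, Pomerance and Spiro. As noted in \cite[\S1]{FKL}, the proof of \cite[Theorem 4.5]{EGPS} gives $P(x)=o(\pi(x))$ when $p_0$ is at most a small power of $\log x$. Their subject was the iterates $\phi_k$ of Euler's function. For these we obtain a uniform version of \cite[Corollary 1]{Ford}.

\begin{cor}
Let $F(n)=\prod_{k\ge1}\phi_k(n)$. Uniformly for $x\ge2$ and primes $r$,
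\[
\#\{n\le x: r\nmid F(n)\}\ll x^{1-c'r^{-1.56}} .
\]
\end{cor}

\begin{proof}
If $p\mid n$, then every node below $p$ in its Pratt tree divides $F(n)$. So if $r\nmid F(n)$, then $r^2\nmid n$, and all prime factors of $n$ other than $r$ lie in $\PP_r$. Apply Theorem \ref{pzero} to $\PP_r$.
\end{proof}

Ford \cite{Ford} conjectured that each $\PP_r$ with $r\ge3$ is infinite, with counting function $x^{1-\del_r+o(1)}$. We do not prove this. The optimality above concerns bounds valid for all $x$, and it gives no lower bound for $P(x)$ as $x\to\infty$ with $\PP$ fixed. If $\del_r$ exists, then Theorems \ref{main} and \ref{pzero} show that $\del_r\gg K(\PP_r)$ and $\del_r\gg r^{-1.56}$.

\medskip
\textbf{Outline of the paper.} Section 2 collects sieve estimates, including the bounds for $K$ that reduce Theorem \ref{pzero} to Theorem \ref{main}. In Section 3 we prove Theorem \ref{main} in the range $\log\log x\ll 1/K$, by sieving along one branch of the Pratt tree. We then extend it to all $x$, assuming that long prime chains with links in $T$ have small total weight (Proposition \ref{chain}). This second step follows the pattern of \cite{Ford}, where the required contraction is obtained from primitive roots. Sections 4 and 5 prove Proposition \ref{chain} by a different method. We show that the obligation to avoid $0$ modulo one more prime $\ell$ typically costs a chain an amount $\gg1/\ell$ of entropy per link. The main tools are the large sieve, the incidence theorem of Stevens and de Zeeuw \cite{SdZ}, and an entropy decrement in the spirit of Tao \cite{Tao}.

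\section{Preliminary sieve estimates}

The theorems are trivial when $\PP$ is empty, and Theorem \ref{main} is Chebyshev's estimate when $\PP$ contains all primes. We exclude these cases and write $L=1/K\ge2$. Implied constants are absolute unless stated otherwise, and $C$ denotes an absolute constant that may change from line to line. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and $Q_y=\prod_{\ell\le y}\ell$.

\begin{lem}\label{sieve}
Let $X\ge2$. For each $\ell$ in a finite set, remove $\omega(\ell)$ residue classes modulo $\ell$. If $\sum\omega(\ell)(\log\ell)/\ell\le\frac14\log X$, then at most $4X\prod(1-\omega(\ell)/\ell)$ positive integers up to $X$ remain.
\end{lem}

\begin{proof}
We may assume that $\omega(\ell)<\ell$ for all $\ell$. By the large sieve \cite[Ch.~I.4]{Ten}, the count is at most $2X/\sum_{d\le\sqrt X}g(d)$, where $d$ is squarefree and $g(d)=\prod_{\ell\mid d}\omega(\ell)/(\ell-\omega(\ell))$. Form a random $d$ by including each $\ell$ independently with probability $\omega(\ell)/\ell$. A given $d$ has probability $g(d)\prod(1-\omega(\ell)/\ell)$. By Markov's inequality for $\log d$, we have $d\le\sqrt X$ with probability at least $\frac12$.
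\end{proof}

Recall that $\sum_{\ell\le u}(\log\ell)/\ell\le\log u$. For $\ell\le x^{1/8}$ remove the class $0$, and also the class $1$ if $\ell\notin\PP$. As in \cite[\S2]{Ford}, this gives
\be\label{simple}
P(x)\ll\frac{x}{\log x}\sprod{q\le x\\ q\notin\PP}\Big(1-\frac1q\Big)\ll\frac{Lx}{\log^2x},
\qquad \ssum{p\in\PP\\ p>x}\frac1p\ll\frac{L}{\log x}.
\ee

The next lemma is an explicit form of the phenomenon found in \cite[Theorem 4.5]{EGPS}.

\begin{lem}\label{Klower}
Let $0<\theta<1$, and suppose that for every $A>0$,
\[
\sum_{d\le x^\theta}\Big|\pi(x;d,1)-\frac{\pi(x)}{\phi(d)}\Big|\ll_A \frac{x}{(\log x)^{A}}.
\]
If $\alpha>1$ and $\alpha^\alpha>1/\theta$, then $K\gg_{\alpha,\theta}p_0^{-\alpha}$.
\end{lem}

\begin{proof}
In this proof constants may depend on $\alpha$ and $\theta$. By \cite[Proposition 1]{Ford}, $K$ is bounded below in terms of $p_0$, so we may assume that $p_0$ is large. Since $\theta^{1/\alpha}>1/\alpha$, we can fix $b>0$ and $0<\eps<\frac12$ with $(1-\eps)^2\theta^b\ge b$ and $1/b+\eps\le\alpha$. Put $u_0=p_0^\eps$ and $S(u)=\sum_{q\le\er^u,\,q\notin\PP}1/q$. We claim that for a small constant $\sigma_0>0$,
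\be\label{omit}
\pi(x)-P(x)\ge(1-\eps)\min(S(\theta u),\sigma_0)\,\frac xu\qquad(x=\er^u,\ u\ge u_0).
\ee

Choose a set of omitted primes $q\le x^\theta$ whose reciprocal sum $\sigma$ lies between $\min(S(\theta u),\sigma_0)$ and $2\sigma_0$. As $\sigma\ge1/p_0\ge u^{-1/\eps}$, the hypothesis gives $\sum_q\pi(x;q,1)\ge(1-\eps/2)\sigma x/u$. All primes counted here are omitted from $\PP$, so it remains to subtract $\sum_{q<q'}\pi(x;qq',1)$. Let $\lam=\sqrt{\sigma_0}$. By the Brun--Titchmarsh inequality, the pairs with $qq'\le x^{1-\lam}$ contribute $O(\sigma^2x/(\lam u))$. The other pairs count primes $mqq'+1$ with $m\le x^\lam$. For fixed $m$ and $q$, the upper bound sieve allows $O(x/(\phi(mq)u^2))$ primes $q'$, so these pairs contribute $O(\lam\sigma x/u)$. This proves \eqref{omit}.

By partial summation,
\be\label{Sint}
S(u)\ge(1-\eps)\int_{u_0}^u\min(S(\theta v),\sigma_0)\,\frac{dv}v .
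\ee
Let $g(u)=\eps p_0^{-1}(u/u_0)^b$ and define $u_1$ by $g(u_1)=\sigma_0$, so that $u_1\ll p_0^\alpha$. Then $S\ge g$ on $[\theta u_0,u_1]$. This is clear where $g(u)\le1/p_0$. Elsewhere $g(u_0)\le\eps g(u)$, and if the inequality is known up to $\theta u$, then \eqref{Sint} gives
\[
S(u)\ge(1-\eps)\theta^bb^{-1}(g(u)-g(u_0))\ge g(u).
\]
Hence $S(u_1)\ge\sigma_0$, and \eqref{Sint} gives $S(u)\ge\frac12\sigma_0\log(\theta u/u_1)$ for $u\ge u_1$. By the first bound in \eqref{simple}, the elements of $\PP$ exceeding $\er^{u_1}$ have reciprocal sum $\ll\int_{u_1}^\infty\er^{-S(u)}du/u\ll1$. Therefore $L\ll u_1$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{pzero} from Theorem \ref{main}]
The Bombieri--Vinogradov theorem allows any $\theta<\frac12$ in Lemma \ref{Klower}, and $1.56^{1.56}>2$. The Elliott--Halberstam conjecture allows any $\theta<1$.

For the last assertion it suffices, by the remark after Theorem \ref{main}, to find infinitely many $r$ with $K(\PP_r)\ll1/r$. Let $R$ be large. No prime of $(R,2R]$ lies below another in a Pratt tree. By induction on $n$, the primes of this interval that occur in the trees of the prime factors of $n$ therefore have product at most $n$. If $n\le\er^{R/4}$, they make up at most half of the primes in the interval. Averaging with weight $1/n$, we find $r\in(R,2R]$ with $1/K(\PP_r)\ge\frac12\sum_{n\le\er^{R/4}}1/n\ge R/8$.
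\end{proof}

A \emph{word} is a tuple $\mm=(m_1,\dots,m_k)$ of positive integers, called \emph{links}. Starting from $a_0$, it generates the chain $a_i=m_ia_{i-1}+1$. Thus
\[
a_i=M_ia_0+B_i,\qquad M_i=m_1\cdots m_i,\qquad B_0=0,\quad B_i=m_iB_{i-1}+1 .
\]
We write $M=M(\mm)=M_k$ and $B=B_k$. The \emph{roots} of $\mm$ are $\rho_i=-B_i/M_i=-\sum_{1\le j\le i}1/M_j$, and so
\be\label{roots}
M(\rho_i-\rho_j)\in\{1,2,\dots,kM\}\qquad(0\le i<j\le k).
\ee
For squarefree $Q$, let $\sigma(\mm;Q)$ be the proportion of reduced classes $a_0$ modulo $Q$ for which $a_1,\dots,a_k$ are all coprime to $Q$. This is multiplicative in $Q$.

\begin{lem}\label{mass}
Let $y>1$ and $0\le\eta\le1/(8\log y)$, and let $b_1,\dots,b_k$ be positive integers coprime to $Q_y$. Then
\[
\sum_{P^+(n_1\cdots n_k)\le y}\frac{\sigma((n_1b_1,\dots,n_kb_k);Q_y)}{(n_1\cdots n_k)^{1-\eta}}\le\exp(Ck\eta\log y).
\]
\end{lem}

\begin{proof}
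Let $Q$ be squarefree and $(b,Q)=1$. Given a reduced class $a'$ modulo $Q$, put $d=(a'-1,Q)$. If $n$ is composed of primes dividing $Q$, then $nba+1\equiv a'\pmod Q$ has $\phi(d)$ reduced solutions $a$ when $n$ has radical $d$, and none otherwise. The reciprocals of these $n$ sum to $1/\phi(d)$. (This is the row sum computation of \cite[\S2]{FKL}.) Applying it $k$ times, starting from $a_k$, we get
\be\label{one}
\sum_{n_1,\dots,n_k\mid Q^\infty}\frac{\sigma((n_1b_1,\dots,n_kb_k);Q)}{n_1\cdots n_k}=1
\ee
whenever the $b_i$ are coprime to $Q$.

Regard the terms of \eqref{one}, with $Q=Q_y$, as probabilities. Let $y_j=y^{2^{-j}}$. For each $j\ge0$ with $y_j\ge2$, let $N_j$ be the part of $n_1\cdots n_k$ composed of primes in $(y_{j+1},y_j]$, and let $\eta_j=1/(4\log y_j)$. Delete these primes from $Q_y$, absorb them into the $b_i$, and use \eqref{one} again. This gives
\[
\EE N_j^{\eta_j}\le\prod_{y_{j+1}<p\le y_j}(1-p^{\eta_j-1})^{-k}\le\er^{Ck}.
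\]
Since $\sum_j\eta/\eta_j\le8\eta\log y\le1$, the lemma follows from H\"older's inequality.
\end{proof}

\section{The two iterations}

Both iterations follow the branch $q_0=p$, $q_i=P^+(q_{i-1}-1)$ of the Pratt tree. If $p\in\PP$ and $p\le x$, then the quotients $(q_{i-1}-1)/q_i$ lie in $T$ and have no prime factor exceeding $x/2$.

\begin{lem}\label{initial}
There are absolute constants $A_0,c_0>0$ with the following property. If $\log y\ge A_0L$, $\eta=c_0/\log y$ and $x_0=\exp(y^{1/4})$, then
\[
\ssum{p\in\PP\\ y<p\le x_0}p^{\eta-1}\le1,\qquad P(x)\ll\frac{x^{1-\eta}}{\log y}\quad(y\le x\le x_0).
\]
\end{lem}

\begin{proof}
Let $D$ be a large constant, $v=y^{8D}$ and $c_0=1/(8D)$, so that $v^\eta=\er$. Constants below do not depend on $D$. Let $V_0(x)$ be the sum of $p^{\eta-1}$ over $p\in\PP\cap(y,x]$. By induction, we may assume that $y\le x\le x_0$ and $V_0(x/2)\le1$, and we must bound $V_0(x)$ and $P(x)$.

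Let $p\in\PP\cap(v^2,x]$, and let $k\ge1$ be least with $q_k\le v^{2k+2}$. Then $q_{k-1}>v^{2k}$, and so $k\le y^{1/4}$. Multiply the prime factors of $q_{k-1}-1$, in decreasing order and with multiplicity, until the product $a$ first exceeds $v^k$. Then
\[
a\in T,\qquad v^k<a\le v^{3k+2},
\]
and $a,q_{k-1},\dots,q_0$ is the chain generated from $a$ by a word $\mm\in T^k$. Let $y_j=y^{2^{-j}}$, and let $j\ge0$ be least with $P^-(a)>y_j$. (This classification is borrowed from Shiu \cite{Shiu}.) If $j\ge1$, then $y_j\ge\sqrt2$ and $a\le v^ky$, and so
\be\label{mone}
m_1\ge v^{k/2},\qquad P^+(m_1)\le y_j^2 .
\ee

Fix $k,j,\mm$ and $X\ge v^k$. To count the possible $a\le X$, we sieve by the primes $\ell\le y_j$ and by the primes $\ell\in(y,y^D]$ outside $\PP$. None of these divides $a$ or any of $q_{k-1},\dots,q_0$. Here $\omega(\ell)\le k+1\le2k$, so Lemma \ref{sieve} applies. The primes of the second kind do not divide $M$, and by \eqref{simple} their reciprocal sum is $\log D+O(1)$. By \eqref{roots}, $\omega(\ell)=k+1$ for all but at most $k^2\log x\le y^{3/4}$ of them, and $(k+1)y^{3/4}/y\le2$. Hence
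\be\label{acount}
\#\{a\le X\}\le\frac{X}{\log y_j}\,\sigma(\mm;Q_{y_j})\Big(\frac CD\Big)^{k+1}.
\ee

Let $\Sigma_{k,j}$ be the sum of $\sigma(\mm;Q_{y_j})M^{\eta-1}$ over the words that occur. Lemma \ref{mass} and $V_0(x/2)\le1$ give $\Sigma_{k,0}\le C^k$. For $j\ge1$, put $\eta_j=1/(32\log y_j)\ge\eta$ and insert the factor $(m_1v^{-k/2})^{\eta_j}\ge1$. The $y_j$-smooth parts of the links contribute at most $C^k$, by Lemma \ref{mass} with exponent $2\eta_j$. The remaining part of $m_1$ contributes $O(1)$ by \eqref{mone}, and that of each other link contributes $O(2^j)$. Thus $\Sigma_{k,j}\le(C2^j\exp(-2^jD/8))^k$, and
\be\label{Sigma}
\sum_{j}\frac{\Sigma_{k,j}}{\log y_j}\le\frac{C^k}{\log y}.
\ee

Take $X=\min(x/M,v^{3k+2})\le\er^{3k+2}(x/M)^{1-\eta}$ in \eqref{acount}. If $D$ is large, \eqref{Sigma} gives
\[
P(x)\le\pi(\min(x,v^2))+\frac{x^{1-\eta}}{\log y}\sum_{k\ge1}\Big(\frac CD\Big)^{k+1}\ll\frac{x^{1-\eta}}{\log y}.
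\]
Next, $p^{\eta-1}\le\er^{3k+2}M^{\eta-1}/a$, and $a$ lies in one of $O(kD\log y)$ dyadic intervals. Using \eqref{simple} for $p\le v^2$, we obtain
\[
V_0(x)\ll\frac{L}{\log y}+\sum_{k\ge1}kD\Big(\frac CD\Big)^{k+1}\ll\frac1{A_0}+\frac1D .
\]
So $V_0(x)\le1$ if $A_0$ and $D$ are large.
\end{proof}

This argument stops working when the chain is longer than the sieving primes, since the roots can no longer be distinct modulo $\ell$. To go further we need a bound for chains that start from an arbitrary large prime.

Let $0<\eps\le\frac18$, let $Z$ be an even integer which is large in terms of $\eps$, and suppose that $x_0\ge Z$ satisfies
\be\label{hyp}
\ssum{p\in\PP\\ Z<p\le x_0}p^{-1+\eps/\log Z}\le\eps .
\ee
Let $T_0=\{m\in T:P^+(m)\le x_0\}$. A word is \emph{admissible from} a prime $q>x_0$ if its links lie in $T_0$ and the chain it generates from $q$ consists of primes. It is \emph{admissible} if this holds for some $q>x_0$. Admissible words have even links, and their segments are admissible. They also satisfy $\sigma(\mm;Q_Z)\ge1/Q_Z\ge4^{-Z}$. So Lemma \ref{mass} and \eqref{hyp} give
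\be\label{total}
\ssum{\mm\text{ admissible}\\ \text{of length}\le n}M^{-1+\eps/\log Z}\le(n+1)4^Z\er^{C\eps n}\le\er^{C_1\eps n}\qquad(n\ge Z^2),
\ee
with $C_1$ absolute. The \emph{weight} of a set of words is the sum of $1/M$ over the set.

\begin{prop}\label{chain}
There are absolute constants $C_0\in\mathbb N$ and $0<\eps_0\le\frac18$, and for each $0<\eps\le\eps_0$ a number $A(\eps)$, with the following property. Let $Z$ be even, $\log Z\ge A(\eps)L$, $k=Z^{C_0}$ and $x_0\ge k$, and assume \eqref{hyp}. Then for every prime $q>x_0$, the words of length $k$ that are admissible from $q$ have weight at most $\er^{-\eps k}$.
\end{prop}

\begin{lem}\label{iter}
Proposition \ref{chain} implies Theorem \ref{main}.
\end{lem}

\begin{proof}
Fix $\eps=\min(\eps_0,c_0/(16C_0))$. Let $Z$ be the least even integer exceeding $\er^{AL}$, where $A$ is a large absolute constant. Put $k=Z^{C_0}$, and apply Lemma \ref{initial} with $y=k^8$, so that $x_0=\exp(k^2)$. Then $\eta':=\eps/\log Z\le\eta/2$. By Cauchy's inequality, Lemma \ref{initial} and \eqref{simple}, the left side of \eqref{hyp} is $O(A^{-1/2})$. So \eqref{hyp} holds.

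Let $\del=\eta'/(2C_1+2)$ and $s=1-\del$. Proposition \ref{chain}, \eqref{total} and H\"older's inequality give
\be\label{half}
\ssum{\mm\text{ admissible from }q\\ \text{of length }k}M^{-s}\le\er^{-\eps k/2}\le\frac12\qquad(q>x_0).
\ee
Also $\sum_{m\in T_0}m^{\eta'-1}\ll\log Z$, so this sum is at most $Z/4$.

Let $V(x)$ be the sum of $p^{-s}$ over $p\in\PP\cap(x_0,x]$, and let $\tau=Z^{-2k}$. We show that $V(x/2)\le\tau$ implies $V(x)\le\tau$. The sum of $m^{-s}$ over $m\in T$ with $P^+(m)\le x/2$ is at most $\er^{2\tau}Z/4\le Z$, and the terms with $m\notin T_0$ contribute at most $(\er^{2\tau}-1)Z/4\le Z\tau$. Follow the branch of $p$ for at most $k$ steps. There are three cases.
\begin{itemize}
\item[(a)] There is a least $i\le k$ with $q_i\le x_0$. Then $p$ is determined by $i-1$ links and by $q_{i-1}-1$, which lies in $T_0$ and exceeds $x_0/2$. These $p$ contribute at most $kZ^k(x_0/2)^{-\eta'/2}\le\tau/4$.
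\item[(b)] We have $q_k>x_0$, and one of the $k$ links is not in $T_0$. These $p$ contribute at most $kZ^k\tau V(x/2)\le\tau/4$.
\item[(c)] We have $q_k>x_0$, and all $k$ links are in $T_0$. By \eqref{half}, these $p$ contribute at most $\tau/2$.
\end{itemize}
Thus $V(x)\le\tau$ for all $x$. With Lemma \ref{initial}, this gives $P(x)\ll x^{1-\del}/\log y$ for all $x\ge y$. Now $\del\asymp1/\log y\asymp K$. Using Chebyshev's estimate for $x\le y$, we get $P(x)\ll x^{1-\del/2}/\log x$ for all $x\ge2$.

Finally, let $f(n)=n^{\del/4}1_T(n)$. This function is multiplicative and nonnegative, with $\sum_{p\le x}f(p)\log p\ll x$ and $\sum_{p}\sum_{\nu\ge2}f(p^\nu)p^{-\nu}\log p^\nu\ll1$. Under these conditions, \cite[Theorem III.3.5]{Ten} states that
\[
\sum_{n\le x}f(n)\ll\frac x{\log x}\sum_{n\le x}\frac{f(n)}n .
\]
The right side is $O(x)$, because $\sum_{p\le y}(p^{\del/4}-1)/p$ and $\sum_{p>y}f(p)/p$ are both $O(1)$. Partial summation gives $T(x)\ll x^{1-\del/4}$.
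\end{proof}

\section{Prime chains as affine maps}

From here on we work in the setting of Proposition \ref{chain}. We assume that $\eps$ is small and that $Z$ is large in terms of $\eps$, and $o(1)$ refers to $Z\to\infty$. We fix
\[
\beta=\frac1{100},\qquad\gamma=\frac1{40000}.
\]

An admissible word of length $n$ acts by the map $a\mapsto Ma+B$, where $0\le B<M$ and $M\ge2^n$. Since $M_iq+B_i$ is a prime exceeding $x_0$, we have $(M_i,B_i)=1$. Hence
\be\label{gcd}
m_i=(M_i,B_i-1),
\ee
and \emph{the point $(M,B)$ determines the word}.

Let $\log X\ge Z^2$. An \emph{$X$-block} is an admissible word with $X\le M\le X^{1+\beta}$ and all links at most $X^\beta$. Its length is at most $2\log X$. Let $\mu$ be the measure on $\ZZ^2$ with mass $1/M$ at the point $(M,B)$ of each $X$-block. Its atoms are at most $1/X$, and by \eqref{total} its total mass is $|\mu|\le X^{O(\eps)}$.

\begin{lem}\label{lines}
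Every line on which $M$ is not constant has $\mu$-measure at most $X^{-1/12}$.
\end{lem}

\begin{proof}
We may assume that the line contains two blocks. It then has an equation $uM+vB=w$ in integers, with $(u,v)=1$, $|u|\le X^{1+\beta}$ and $1\le v\le X^{1+\beta}$. As $M$ is fixed modulo $v$, the measure is at most $1/X+(\log X)/v$. So we may assume that $v\le X^{1/11}$.

For a block of length $n$ on the line, put $z_i=uM_i+vB_i$. Then $z_n=w$ and $z_i-v=m_iz_{i-1}$. There is at most one $i$ with $z_{i-1}=0$, since all later terms are positive. Call the corresponding link \emph{special}. Let $y=(\log X)^4$, and write $m'$ for the $y$-smooth part of $m$. Record the following data:
\begin{itemize}
\item[(a)] the length $n$, and the special link if there is one;
\item[(b)] the number $M'$, and the class of $B$ modulo $M'$;
\item[(c)] for each of the $\Omega$ prime factors $>y$ of the non-special links, counted with multiplicity, the index $i$ of its link and its rank among the prime factors $>y$ of $z_i-v$.
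\end{itemize}
There are $X^{\beta+o(1)}$ choices in (a). Given $M'$, there are at most $v$ choices in (b), since $vB\equiv w\pmod{M'}$. Given $\Omega$, there are at most $(2\log^2X)^\Omega$ choices in (c), since $0<|z_i-v|\le X^3$.

The data determine the block. Indeed, suppose that we know $z_i$, $M_i'$ and $B_i\bmod M_i'$, as we do for $i=n$. By \eqref{gcd} we know $m_i'=(M_i',B_i-1)$. If $z_i=v$, then $m_i$ is the special link, and otherwise (c) supplies $m_i/m_i'$. We then know $z_{i-1}$ and $M_{i-1}'$, and $B_i-1=m_iB_{i-1}$ determines $B_{i-1}\bmod M_{i-1}'$.

Since $1/M\le X^{-1/5}(M'y^\Omega)^{-4/5}$, the line has measure at most
\[
X^{1/11+\beta-1/5+o(1)}\prod_{p\le y}(1-p^{-4/5})^{-1}\sum_{\Omega\ge0}\Big(\frac{2\log^2X}{y^{4/5}}\Big)^\Omega .
\]
The product is $\exp(O(y^{1/5}))=X^{o(1)}$ and the sum is $O(1)$. As $\frac1{11}+\beta-\frac15<-\frac1{12}$, the lemma follows.
\end{proof}

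If $d$ has no prime factor in $\PP$, then blocks permute $\ZZ/d\ZZ$. They preserve the space $\mathcal H_d$ spanned by the characters $x\mapsto\er^{2\pi iux/d}$ with $(u,d)=1$. For a measure $0\le\nu\le\mu$, let $U_d(\nu)$ be the operator on $\mathcal H_d$ given by
\[
U_d(\nu)f(x)=\sum_{M,B}\nu(M,B)f(Mx+B).
\]
We bound its $L^2$ operator norm by counting collisions modulo $d$, a device familiar from work on expansion such as \cite{BG}.

\begin{lem}\label{gap}
Let $D=X^{1-\beta}$. Then $\sum_{d\le D}\|U_d(\nu)\|^2\le DX^{-\beta/2}$, the sum being over $d$ with no prime factor in $\PP$.
\end{lem}

\begin{proof}
Computing the Hilbert--Schmidt norm in the basis of characters, we get
\[
\|U_d(\nu)\|^2\le\ssum{(M,B),\,(\tilde M,\tilde B)\\ d\mid M-\tilde M}\nu(M,B)\,\nu(\tilde M,\tilde B)\,c_d(B-\tilde B),
\]
where $c_d$ is Ramanujan's sum. Now sum over $d$. By the large sieve, applied for each $M$, the terms with $M=\tilde M$ contribute at most
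\[
(X^{1+\beta}+D^2)\sum_{M,B}\nu(M,B)^2\le2DX^{-\beta}|\mu|.
\]
A pair with $M\ne\tilde M$ occurs for $X^{o(1)}$ values of $d$. For these, $|c_d(B-\tilde B)|\le(d,B-\tilde B)\le\min(D,g)$, where $g=(M-\tilde M,B-\tilde B)$. The pairs with $g\le X^{1-2\beta}$ thus contribute at most $DX^{-\beta+o(1)}|\mu|^2$. In each remaining pair, the line joining the two points has one of $O(X^{6\beta})$ directions. By Lemma \ref{lines}, these pairs contribute at most $DX^{6\beta-1/12+o(1)}|\mu|$. Since $6\beta-\frac1{12}<-\beta$, the lemma follows.
\end{proof}

We deduce that the roots of most words show no common bias modulo many primes.

\begin{lem}\label{conc}
Let $n\ge Z^3$, $n^{1/\gamma}\le N\le k$ and $n<j\le2n$. Let $\LL$ be a set of primes in $(N,2N]$ outside $\PP$, and for $\ell\in\LL$ let $f_\ell:\ZZ/\ell\ZZ\to[-1,1]$ have mean zero. The admissible words of length $j$ with all links at most $\exp(10^{-6}n)$ and
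\be\label{bias}
\Big|\sum_{\ell\in\LL}f_\ell(\rho_j)\Big|\ge N^{1-2\gamma}
\ee
have weight at most $\er^{-\gamma n/3000}$.
\end{lem}

\begin{proof}
Let $X=\er^{n/1500}$, $J=8/\beta=800$ and $\theta=20\gamma=\beta/20$. Since $X^{(1+\beta)J}\le2^n$, each word in question begins with $J$ consecutive $X$-blocks $g_1,\dots,g_J$. Fix the rest of the word, and let $\rho$ be its last root. Then $\rho_j=g_1^{-1}\cdots g_J^{-1}(\rho)$. By \eqref{total}, it suffices to show that \eqref{bias} holds on a set of $\mu^J$-measure at most $X^{-\gamma}$.

Let $h$ be the largest even integer with $(2N)^h\le D$. As $N=X^{o(1)}$, we have $N^h=DX^{-o(1)}$. Also $h\le n\le N^\gamma$. Expand the $h$-th power of the sum in \eqref{bias} and integrate against $\mu^J$. Each tuple $(\ell_1,\dots,\ell_h)$ contributes at most $|\mu|^J$ in absolute value. There are at most $h^hN^{h-\theta h/2}$ tuples in which $\theta h$ or more positions hold a repeated prime.

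For any other tuple, let $d$ be the product of the primes that occur once, and $d'$ the product of the distinct repeated primes. Then $dd'\le D$ and $d'\le X^{\theta/2}$, and each pair $(d,d')$ comes from at most $h^h$ tuples. The function $f=\prod_if_{\ell_i}$ on $\ZZ/dd'\ZZ$ lies in $\mathcal H_d\otimes L^2(\ZZ/d'\ZZ)$. Let $U$ be the operator defined by $\mu$ on this space, and let $\lam(d,d')$ be its norm. Split $\mu$ into $d'^2$ measures $\nu$ according to the class of $(M,B)$ modulo $d'$. Then $\lam(d,d')\le\sum_\nu\|U_d(\nu)\|$, and Lemma \ref{gap} gives
\[
\sum_{d,d'}\lam(d,d')^2\le\sum_{d'\le X^{\theta/2}}d'^4DX^{-\beta/2}\le DX^{-3\beta/8}.
\]
So $\lam(d,d')\le X^{-\beta/8}$ for all but at most $DX^{-\beta/8}$ pairs. When this bound holds, the tuple contributes $|(U^*)^Jf(\rho)|\le X^{-1}\sqrt{dd'}\le X^{-1/2}$.

Altogether, the $h$-th moment is at most
\[
N^hX^{O(\eps)+o(1)}\big(N^{(\gamma-\theta/2)h}+N^{\gamma h}X^{-\beta/8}+X^{-1/2}\big)\le N^hX^{-\theta/3}.
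\]
By Markov's inequality, \eqref{bias} holds on a set of measure at most $X^{2\gamma-\theta/3}\le X^{-\gamma}$.
\end{proof}

The last lemma of this section says that a well spread affine map enlarges small sets.

\begin{lem}\label{inc}
Let $N$ be large, $N<\ell\le2N$, $\frac1{50}\le s\le s'\le1-\gamma$ and $s'-s\le\gamma/4$. Let $\nu$ be a measure on $\mathbb F_\ell$ with atoms at most $N^{-s}$, and $\nu'$ a measure on the affine maps of $\mathbb F_\ell$ with atoms at most $N^{-1+\gamma/2}$, both of total mass at most $1$. If $E\subseteq\mathbb F_\ell$ and $|E|\le N^{s'}$, then
\[
\sum_{x,g:\ g(x)\in E}\nu(x)\nu'(g)\ll N^{-\gamma/16}.
\]
\end{lem}

\begin{proof}
Stevens and de Zeeuw \cite[Theorem 4]{SdZ} proved that $n$ lines have $O(a^{3/4}b^{1/2}n^{3/4}+n)$ incidences with an $a\times b$ Cartesian product in $\mathbb F_\ell^2$, provided that $a\le b$, $ab^2\le n^3$ and $an\ll\ell^2$. These conditions hold for $a=\lfloor N^s\rfloor$, $b=\lfloor N^{s'}\rfloor$ and $n=\lfloor N^{1-\gamma/2}\rfloor$. The measures $\nu$ and $\nu'$ are dominated by averages of uniform probability measures on sets of size $a$ and $n$, respectively. So the sum is $\ll b^{1/2}(an)^{-1/4}+1/a\ll N^{-\gamma/16}$.
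\end{proof}

\section{Entropy of prime chains and the proof of Theorem \ref{main}}

Let $\kappa>0$ be a small absolute constant, and let $\xi=\gamma\kappa/100$. The constant $C_0$ is chosen in terms of $\kappa$ in Lemma \ref{scales}. After that $\eps_0$ is taken small, and finally $A(\eps)$ is taken large. Implied constants do not depend on these choices. We call a word \emph{$n$-tame} if all its links are at most $\er^{\xi n}$.

Suppose that Proposition \ref{chain} fails for a prime $q$, so that the words in question have weight $S>\er^{-\eps k}$. Choose one of them, $\mm$, at random with probability $1/(SM)$, and let $a_0=q,a_1,\dots,a_k$ be its chain. We write $\HH$ for entropy and $\II$ for mutual information; see \cite{CT} for the standard inequalities used below. Put $\Gamma=k^{-1}\EE\log M$, which is finite by \eqref{total}. Then
\be\label{H}
\HH(\mm)=k\Gamma+\log S\ge k(\Gamma-\eps).
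\ee
By \eqref{total} and Jensen's inequality, any random admissible word $W$ of length at most $n$ satisfies
\be\label{gibbs}
\HH(W)\le\Big(1-\frac\eps{\log Z}\Big)\EE\log M(W)+C_1\eps n\qquad(n\ge Z^2).
\ee
Comparing \eqref{H} and \eqref{gibbs}, we see that $\Gamma\ll\log Z$.

For $t\in\ZZ$ and $n\le k$, let $W_{t,n}$ be the word formed by the $m_i$ with $t<i\le t+n$ and $1\le i\le k$. It is nonempty for at most $2k$ values of $t$. Put $a_t=a_0$ for $t<0$ and $a_t=a_k$ for $t>k$, and let $\mm_{\le t}$ consist of the links of index at most $t$. The chain rule, applied in each class of $t$ modulo $n$, gives
\be\label{chainrule}
\sum_t\HH(W_{t,n}\mid\mm_{\le t})=n\HH(\mm),\qquad\sum_t\EE\log M(W_{t,n})=nk\Gamma .
\ee
Let $\bt$ be uniform on $\{0,1,\dots,k/2-1\}$ and independent of $\mm$. Our first lemma converts bounds for weights into bounds for probabilities.

\begin{lem}\label{typical}
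Let $Z^2\le n\le k/2$ and $\lam>0$. Let $\cF$ be a set of words which may depend on $\bt$ and $\mm_{\le\bt}$, and which always has weight at most $\er^{-\lam n}$. Then
\[
\Pr(W_{\bt,n}\in\cF)\le\er^{-\lam n/2}+O(\eps/\lam).
\]
\end{lem}

\begin{proof}
Let $\pi_t$ be the law of $W_{t,n}$ given $\mm_{\le t}$, and let $\Delta_t=\log\big(M(W_{t,n})\pi_t(W_{t,n})\big)$. By \eqref{H} and \eqref{chainrule}, $\sum_t\EE\Delta_t\le\eps nk$. By \eqref{total}, $\EE\er^{-\Delta_t}\le\er^{C_1\eps n}$, and so
\[
\EE\max(-\Delta_t,0)\le\log(1+\er^{C_1\eps n})\ll\eps n.
\]
Since $\Delta_t=0$ when $W_{t,n}$ is empty, it follows that $\EE\max(\Delta_\bt,0)\ll\eps n$. Hence $\Delta_\bt>\lam n/2$ has probability $O(\eps/\lam)$. The words of $\cF$ with $\Delta_\bt\le\lam n/2$ have total probability at most $\er^{-\lam n/2}$.
\end{proof}

Next we find a modulus $Q$ such that, once $a_t$ is known modulo $Q$, its class modulo one more prime says little about the following links.

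\begin{lem}\label{scales}
For a suitable $C_0$, there are integers $n\ge Z^3$, $N\in[n^{1/\gamma},\sqrt k]$ and $Q\le\er^{\xi N}$ with the following properties. Write $Y_t=(t,a_t\bmod Q)$ and $Y=Y_\bt$.
\begin{itemize}
\item[(a)] Each of the events ``$W_{\bt,2n}$ is $n$-tame'' and ``$W_{\bt,N}$ is $N$-tame'' has probability at least $1-\kappa$.
\item[(b)] For every prime $\ell\in(N,2N]$,
\[
\II(W_{\bt,N};a_\bt\bmod\ell\mid Y)\le\kappa^2,\qquad \II(W_{\bt,2n};a_\bt\bmod\ell\mid Y)\le\frac{2\kappa^2n}N .
\]
\end{itemize}
\end{lem}

\begin{proof}
In this proof $n$ and $N$ are powers of $2$. The probability that $W_{\bt,2n}$ is not $n$-tame is at most $(4n/k)\sum_i\Pr(\log m_i>\xi n)$. Summed over $n$, this is at most $8\Gamma/\xi$. So it exceeds $\kappa$ for at most $C_2\log Z$ values of $n$, where $C_2\ge10$ is an integer depending only on $\kappa$. Call these values exceptional. Fix a non-exceptional $n\in[Z^3,Z^{C_2}]$, and put $C_3=C_2/\gamma$ and $C_0=4C_3$. There are at least $C_3\log Z$ non-exceptional $N\in[Z^{C_3},Z^{2C_3}]$, and (a) holds for each of them.

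For $Z^2\le N\le k$ and any modulus $Q$, define
\[
G(N,Q)=\frac1{kN}\sum_t\HH(W_{t,N}\mid a_t\bmod Q).
\]
By \eqref{H}, \eqref{gibbs} and \eqref{chainrule}, we have $\Gamma-\eps\le G(N,Q)\le\Gamma+2C_1\eps$. Replacing $Q$ by a multiple does not increase $G$. Neither does doubling $N$, because $W_{t,N}$ and $a_t\bmod Q$ determine $a_{t+N}\bmod Q$.

Let $R$ be the least power of $2$ exceeding $4/\xi$, and put
\[
\Phi_N(Q)=G(2n,Q)+G(N,Q),\qquad\Psi(N)=\Phi_N(Q_{N/R}).
\]
Then $\Psi$ is non-increasing, its total variation is $O(\eps)$, and
\[
0\le\Phi_N(Q_{N/R})-\Phi_N(Q_{2N})\le\Psi(N)-\Psi(2RN).
\]
The sum of the right side over $N\in[Z^{C_3},Z^{2C_3}]$ is $O(\eps\log R)$. So we may fix a non-exceptional $N$ in this range with
\[
\Phi_N(Q_{N/R})-\Phi_N(Q_{2N})\ll\frac{\eps\log R}{\log N}.
\]
Start from $Q=Q_{N/R}$. As long as some $\ell\in(N,2N]$ has $\Phi_N(Q)-\Phi_N([Q,\ell])>\kappa^2/(2N)$, replace $Q$ by $[Q,\ell]$. This stops after $O(\eps\kappa^{-2}N\log R/\log N)$ steps. At that point
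\[
\log Q\le 2N/R+O(\eps\kappa^{-2}N\log R)\le\xi N.
\]
Finally, for $j\in\{2n,N\}$, the terms with $0\le t<k/2$ show that
\[
G(j,Q)-G(j,[Q,\ell])\ge\frac1{2j}\,\II(W_{\bt,j};a_\bt\bmod\ell\mid Y),
\]
and (b) follows.
\end{proof}

Fix $n$, $N$ and $Q$ as in Lemma \ref{scales}. Let $\LL_0$ be the set of primes in $(N,2N]$ outside $\PP$. By \eqref{simple} and the prime number theorem, $|\LL_0|\asymp N/\log N$. From now on $\ell$ is a uniformly random element of $\LL_0$, independent of $\bt$ and $\mm$. Conditional laws of residues modulo $\ell$ are always taken with $\ell$ fixed. Put $h=\lceil\kappa N/\log N\rceil$, so that $h/|\LL_0|\ll\kappa$ and $\er^{\kappa N}\le N^h\le\er^{\kappa N+o(N)}$.

Let $\tilde a$ be a random class modulo $\ell$ which, given $\ell$ and $Y$, has the same law as $a_\bt\bmod\ell$ but is independent of $\mm$. For $0\le t\le k$, let $E_\ell(Y_t,s)$ be the set of classes that $a_t\bmod\ell$ takes with probability exceeding $N^{-s}$, given $Y_t$. This set has at most $N^s$ elements. Put
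\[
\psi(s)=\Pr\big(a_\bt\in E_\ell(Y,s)\big)=\Pr\big(\tilde a\in E_\ell(Y,s)\big).
\]

\begin{lem}\label{spread}
We have $\psi(1-\gamma)\ll\kappa$.
\end{lem}

\begin{proof}
Write $W=W_{\bt,N}$ and $Y'=Y_{\bt+N}$, and let $g_\ell$ be the affine map of $W$ modulo $\ell$. Shifting $\bt$ by $N$ gives
\be\label{shift}
\psi(s)=\Pr\big(g_\ell(a_\bt)\in E_\ell(Y',s)\big)+O(N/k).
\ee

We first show that $\psi(\frac1{50})\ll\kappa$. Given $\bt$ and $\mm_{\le\bt}$, let $\cF$ be the set of $N$-tame values of $W$ for which $a_{\bt+N}\in E_\ell(Y',\frac1{50})$ holds for at least $h$ primes $\ell\in\LL_0$. Each of these words ends with an $X$-block, where $X=\er^{\kappa N/3}$. Fix the part of the word before this block, and let $a$ be the prime it leads to. Fix also $Y'$ (at most $Q$ choices), the product $d$ of the $h$ primes (at most $2^{|\LL_0|}=\er^{o(N)}$ choices), and the class $b$ of $a_{\bt+N}$ modulo $d$ (at most $N^{h/50}$ choices). The block then satisfies $Ma+B\equiv b\pmod d$, where $d\ge X^3$.

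Any three such blocks are collinear, because the determinant of their differences is a multiple of $d$ of absolute value at most $2X^{2+2\beta}$. Also, $M$ determines $B$. So Lemma \ref{lines} applies, and by \eqref{total} the weight of $\cF$ is at most
\[
\exp\Big(\Big(C_1\eps+\xi+\frac\kappa{50}-\frac\kappa{36}+o(1)\Big)N\Big)\le\er^{-\kappa N/200}.
\]
By \eqref{shift}, Lemma \ref{typical} and Lemma \ref{scales}(a),
\[
\psi(\tfrac1{50})\le h/|\LL_0|+\kappa+O(\eps/\kappa)+o(1)\ll\kappa .
\]

Next, call $g_\ell$ \emph{heavy} if its probability given $(Y,Y')$ exceeds $N^{-1+\gamma/2}$. We show that this event has probability $O(\kappa)$. Now let $\cF$ consist of the $N$-tame values of $W$ for which $g_\ell$ is heavy for at least $h$ primes. In such a word, take the longest final segment with $M<N^h$. Since $2^N>N^h$, this segment has $M\ge N^h\er^{-\xi N}$. Fix the preceding part of the word, $Y'$ and $d$ as before. The preceding part acts invertibly modulo $d$. So there are at most $N^{(1-\gamma/2)h}$ possible classes modulo $d$ for the point $(M,B)$ of the segment, and each class determines the segment. The weight of $\cF$ is therefore at most
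\[
\exp\big((C_1\eps+2\xi+o(1))N\big)N^{-\gamma h/2}\le\er^{-\gamma\kappa N/4},
\]
and we conclude as before.

Finally, let $s,s'$ be as in Lemma \ref{inc}. By Pinsker's inequality and Lemma \ref{scales}(b), the laws of $(Y,W,a_\bt\bmod\ell)$ and $(Y,W,\tilde a)$ differ by at most $\kappa$ in total variation. As $Y'$ is a function of $(Y,W)$, \eqref{shift} gives
\[
\psi(s')\le\Pr\big(g_\ell(\tilde a)\in E_\ell(Y',s')\big)+O(\kappa).
\]
Given $\ell$, $Y$ and $Y'$, the variables $\tilde a$ and $g_\ell$ are independent, and the law of $\tilde a$ does not depend on $Y'$. Discard the cases where $\tilde a\in E_\ell(Y,s)$ or $g_\ell$ is heavy, and apply Lemma \ref{inc} to the rest. This gives $\psi(s')\le\psi(s)+O(\kappa)$. At most $4/\gamma$ such steps lead from $\frac1{50}$ to $1-\gamma$.
\end{proof}

Thus $\tilde a$ is spread over many classes. We now show that the roots reach all but a smaller number of classes. Let $\rho_1,\dots,\rho_{2n}$ be the nonzero roots of $W_{\bt,2n}$, and call $\ell$ \emph{regular} if they are distinct modulo $\ell$. Let $\cA_{\ell,j}(Y)$ be the set of classes $x$ modulo $\ell$ for which
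\[
\Pr\big(\ell\text{ is regular and }\rho_j\equiv x\mid Y\big)<\frac1{10\ell}.
\]

\begin{lem}\label{cover}
For $n<j\le2n$, we have $\Pr\big(|\cA_{\ell,j}(Y)|>N^{1-3\gamma/2}\big)\ll\kappa$.
\end{lem}

\begin{proof}
Call a value of $Y$ bad if $|\cA_{\ell,j}(Y)|>N^{1-3\gamma/2}$ for at least $h$ primes $\ell\in\LL_0$. It suffices to show that $Y$ is bad with probability $O(\kappa)$. Given a bad value, choose a set $\LL$ of $h$ such primes, and write $\cA_\ell=\cA_{\ell,j}(Y)$. Put
\[
f_\ell=1_{\cA_\ell}-\frac{|\cA_\ell|}\ell,\qquad \Lambda=\sum_{\ell\in\LL}\frac{|\cA_\ell|}\ell\ge2N^{1-2\gamma}.
\]
The number of regular $\ell\in\LL$ with $\rho_j\in\cA_\ell$ has conditional mean at most $\Lambda/10$. So it is at most $\Lambda/5$ with conditional probability at least $\frac12$. If $W_{\bt,2n}$ is $n$-tame, then by \eqref{roots} the number of irregular primes is $O(n^4)$, which is less than $\Lambda/5$. When both events occur, $\sum_{\ell\in\LL}f_\ell(\rho_j)\le-\Lambda/2$. Then $W_{\bt,j}$ lies in the set of words of Lemma \ref{conc}, and this set is determined by $Y$. By Lemma \ref{typical} and Lemma \ref{scales}(a),
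\[
\tfrac12\Pr(Y\text{ is bad})\le\kappa+O(\eps)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain} and Theorem \ref{main}]
Let $\mathcal E$ be the event that $\tilde a\equiv\rho_j\pmod\ell$ for some $n<j\le2n$. We estimate its probability in two ways.

The actual value $a_\bt$ is never congruent to $\rho_j$ modulo $\ell$, because $a_{\bt+j}$ is a prime exceeding $x_0>2N$. So, for each fixed $\ell$, the law of $(Y,W_{\bt,2n},a_\bt\bmod\ell)$ is supported on a set to which the law of $(Y,W_{\bt,2n},\tilde a)$ gives mass $1-\Pr(\mathcal E\mid\ell)$. The relative entropy of the first law with respect to the second is therefore at least $-\log(1-\Pr(\mathcal E\mid\ell))\ge\Pr(\mathcal E\mid\ell)$. This relative entropy is the second mutual information in Lemma \ref{scales}(b). Hence
\[
\Pr(\mathcal E)\le\frac{2\kappa^2n}N .
\]

On the other hand, Lemmas \ref{spread} and \ref{cover} give, for $n<j\le2n$,
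\[
\Pr\big(\tilde a\in\cA_{\ell,j}(Y)\big)\le O(\kappa)+N^{1-3\gamma/2}N^{-1+\gamma}\le\frac12 .
\]
The events ``$\ell$ is regular and $\tilde a\equiv\rho_j$'' are disjoint for different $j$, and $\tilde a$ is independent of the roots given $\ell$ and $Y$. Therefore
\[
\Pr(\mathcal E)\ge\frac1{20N}\sum_{n<j\le2n}\Pr\big(\tilde a\notin\cA_{\ell,j}(Y)\big)\ge\frac n{40N}.
\]
For small $\kappa$ the two bounds contradict each other. This proves Proposition \ref{chain}, and Theorem \ref{main} follows by Lemma \ref{iter}.
\end{proof}

\end{document}
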